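# Vanishing entanglement density at the critical point of non-Hermitian quasicrystals

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical studies have assigned a volume law to the steady-state entanglement entropy of free fermions at the localization transition of non-Hermitian quasicrystals. We prove that this law fails asymptotically in two mutually dual rings, one with a complex potential and one with unidirectional hopping. For frequencies with bounded partial quotients, including the golden-ratio approximants, the entropy of every interval is $o(L)$ on a critical ring of length $L$. With unidirectional hopping, the half-ring entropy is also at least $L\exp(-C\sqrt{\ln L})$. Its scaling exponent is therefore exactly one, while its density is zero. The density vanishes because the amplified and damped subspaces become parallel as nonorthogonality accumulates over all length scales.

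## I. Introduction

Free fermions evolving under a non-Hermitian Hamiltonian can change their steady-state entanglement scaling as a parameter is tuned. In clean lattices, such transitions are driven by the skin effect [1] or by a gap in the decay rates [2]. Nonorthogonal eigenvectors can also lower the coefficient of a logarithmic entanglement entropy (EE) [3].

Non-Hermitian quasicrystals add a localization transition to this setting [4,5]. Zhou [6] studied two dual Aubry-André-Harper rings numerically, finding a volume-law to area-law transition in one and a log-law to area-law transition in the other. Both critical points were assigned a volume law. Li, Yu and Li [7] fitted $S\propto L^{0.877\pm0.027}$ on a critical nonreciprocal ring and read this as nearly a volume law. Saito et al. [8] use the volume law as a signature of critical states, whereas Wu and Zhou [9] recently fitted sub-volume power laws in a spinful chain. Finite-size fits cannot separate three possibilities: a volume law, an exponent below one, and linear growth with a slowly vanishing prefactor.

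In this work, we exclude the volume law for both models of Ref. [6] and establish the third possibility for the unidirectional model. Section II introduces the models and their critical spectrum. Section III states and proves the theorem. Section IV discusses its scope and the remaining questions.

## II. Models

Following Ref. [6], we call the two models NHAAH1 and NHAAH2:

$$\hat H_1=J\sum_n(\hat c_n^\dagger\hat c_{n+1}+{\rm H.c.})+V\sum_n e^{-2\pi i\alpha n}\hat c_n^\dagger\hat c_n,\tag{1}$$

$$\hat H_2=J\sum_n\hat c_{n+1}^\dagger\hat c_n+2V\sum_n\cos(2\pi\alpha n)\,\hat c_n^\dagger\hat c_n.\tag{2}$$

The ring has even length $L=2N$ and holds $N$ fermions. We take $\alpha=p/L$ in lowest terms, with partial quotients bounded independently of $L$. The golden-ratio approximants with $L=34,144,610,\dots$ are examples. Positive constants $c,C$ depend only on this bound, and $L$ is large.

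Let $q=e^{2\pi i\alpha}$, $U|n\rangle=q^n|n\rangle$ and $T|n\rangle=|n+1\rangle$, so that $UT=qTU$. After rescaling the energy, both single-particle Hamiltonians become

$$H=gT+U+U^{-1}.\tag{3}$$

Let $p\bar p\equiv1\pmod L$. For the NHAAH2, $g=J/V$ and the position operator $e^{2\pi in/L}$ is $U^{\bar p}$. For the NHAAH1, a Fourier transformation gives Eq. (3) with $g=V/J$ and position operator $T^{-\bar p}$. Conjugation by $U^N$ or $T^N$ removes the signs of $J$ and $V$. We work throughout the critical window $\tfrac12\le g^L\le2$, which contains the transition point $g=1$.

Write $|l|$ for the distance from $l$ to $L\mathbb Z$, and $\|x\|$ for the distance from a real $x$ to $\mathbb Z$. Bounded partial quotients give two standard facts:

- **(D1)** For $l\not\equiv0$, $|l|\,\|l\alpha\|\ge c$. Hence at most $CM\epsilon$ nonzero residues satisfy $|l|\le M$ and $\|l\alpha\|\le\epsilon$.
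- **(D2)** For $1\le M\le L$, the points $k\alpha$ with $1\le k\le M$ are $C/M$-dense modulo one.

The spectrum is explicit [4,5]. With $v_n=q^n+q^{-n}$ and $E=z+z^{-1}$, we have $\det(E-H)=D(E)-g^L$, where

$$D(E)=\prod_n(E-v_n)=z^L+z^{-L}-2.$$

The eigenvalues are simple:

$$E_j=z_j+z_j^{-1},\qquad z_j=e^{(\eta+2\pi ij)/L},\qquad 2\cosh\eta=2+g^L.\tag{4}$$

The modes $0<j<N$ are amplified, the modes $-N<j<0$ are damped, and $E_0,E_N$ are real. If the sites are labeled $m+1,\dots,m+L$, the right and left eigenvectors are

$$\psi_n=\prod_{k=n+1}^{m+L}\frac{E_j-v_k}{g},\qquad \tilde\psi_n=\prod_{k=m+1}^{n-1}\frac{E_j-v_k}{g},\qquad \sum_n\tilde\psi_n\psi_n=g^{1-L}D'(E_j).\tag{5}$$

## III. Results

The two fastest-growing many-body states fill all amplified modes and one real mode. We assume that the initial state has a nonzero component in their span, which excludes only a proper subspace of initial states. As $t\to\infty$, the normalized state approaches a Slater determinant of the amplified modes and one time-dependent combination of the real modes. We call any such determinant a steady state, and let $P$ be the orthogonal projection onto its occupied space.

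Put $\tau=L^{-1}{\rm Tr}$ and $\|Y\|_r=\tau(|Y|^r)^{1/r}$, and let $\|Y\|$ be the operator norm. The EE of an interval $I$ with indicator $\chi_I$ is $S(I)=\sum_i h(\nu_i)$. Here $h$ is the binary entropy and the $\nu_i$ are the eigenvalues of the block $P_{II}$ [10]. We have

$$4\ln2\;\nu(1-\nu)\le h(\nu)\le2\sqrt{\nu(1-\nu)},\qquad \sum_i\nu_i(1-\nu_i)=\tfrac L2\|[P,\chi_I]\|_2^2,$$

and therefore

$$2\ln2\,\|[P,\chi_I]\|_2^2\le S(I)/L\le\sqrt2\,\|[P,\chi_I]\|_2.\tag{6}$$

Let $\mathcal E_+$ be the span of the modes $0\le j<N$, and $\mathcal E_-$ the span of the others. Denote their orthogonal projections by $P_\pm$. Since $\|P-P_+\|_2\le\sqrt{2/L}$, it suffices to study $P_+$.

**Theorem.** *In the critical window, as $L\to\infty$:*

*(i) For both models, $\|P_+-P_-\|_2\to0$, and every steady state satisfies*

$$\max_I S(I)/L\to0.$$

*(ii) For the NHAAH2, every interval $I$ of length $L/2$ satisfies*

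$$S(I)\ge L\exp(-C\sqrt{\ln L}).$$

| Critical half-ring EE | Numerics of Ref. [6] | Upper bound | Lower bound |
|---|---|---|---|
| NHAAH1 | volume law | $o(L)$ | not obtained |
| NHAAH2 | volume law, slope $\approx0.1$ | $o(L)$ | $Le^{-C\sqrt{\ln L}}$ |

*Table I. Reported and proved scaling at $|V|=|J|$.*

The proof concerns the non-unitary involution $B$ that equals $\pm1$ on $\mathcal E_\pm$. Up to a controlled factor, $B$ is a product of five functions of $U$ or $T$. We show that conjugation by this product distorts norms independently at widely separated scales. This is possible only if $\mathcal E_+$ and $\mathcal E_-$ merge.

We use the size measure $\mathfrak n(Y)=\tau(\ln^+|Y|)$. It is subadditive under products by Horn's inequality, and $\mathfrak n(Y^{-1})=\mathfrak n(Y)-L^{-1}\ln|\det Y|$.

### A. Locality in scale

A matrix is *$(\epsilon,\delta)$-small* if at most $\delta L$ of its singular values exceed $\epsilon$. Under sums, both parameters add. Under products, the $\epsilon$'s multiply and the $\delta$'s add.

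For $R\ge2$, we write $Y\simeq_RY'$ if $Y-Y'$ is $(CR^{-c},C\ln^{-4}R)$-small. We call $Y$ *moderate* if it is $(C_\epsilon R^\epsilon,C_\epsilon\ln^{-4}R)$-small for every $\epsilon>0$. Multiplication by a moderate matrix preserves $\simeq_R$. Replacing $R$ by a fixed power of $R$ changes only the constants.

Fix a scale $1\le\lambda\le L$ and define

$$\mathcal B_R=\{l\in\mathbb Z_L:\ |l|\le R\lambda,\ \|l\alpha\|\le R/\lambda\}.$$

By (D1), this set has at most $CR^2$ elements. We call $Y$ *local at scale $\lambda$* if, for every $R\ge2$, there is a polynomial

$$Y_R\in{\rm span}\{U^kT^l:k,l\in\mathcal B_R\}\quad\text{with}\quad\|Y_R\|\le CR^C,\qquad Y\simeq_RY_R.$$

All constants are uniform in $L,\lambda,R$. The definition implies

$$L^{-1}\#\{\text{singular values of }Y\text{ above }e^t\}\le Ct^{-4}.\tag{7}$$

Thus local matrices are moderate, and their sums and products are local.

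An exponent $A=\sum_{l\ne0}\hat A(l)X^l$, with $X=U$ or $T$, is *admissible* if $|\hat A(l)|\le C/(|l|\,\|l\alpha\|)$. Let $A^{(R)}$ be its truncation to $\mathcal B_R$.

**Lemma 1.** *If $A$ is admissible and $Y$ is local, then $e^AYe^{-A}$ is local, and*

$$e^AYe^{-A}\simeq_R e^{A^{(R)}}Ye^{-A^{(R)}}.\tag{8}$$

*If $\lambda=L$ and $|\hat A(l)|\le C/(L\|l\alpha\|)$, then $e^A$ itself is local.*

*Proof.* By Fourier symmetry, take $X=U$. Group the modes into dyadic cells $|l|/\lambda\asymp2^i$, $\lambda\|l\alpha\|\asymp2^{-j}$. By (D1), a cell has at most $C2^{i-j}$ elements and is empty unless $j\le i+C$. On it, $|\hat A(l)|\le C2^{j-i}$. Only $O(\ln R)$ values of $i$ and of $j$ occur in $\mathcal B_R$. We claim that

$$\|A^{(R)}\|\le C\ln^2R,\qquad\|A^{(R)}\|_{16}\le C\sqrt{\ln R}.\tag{9}$$

The first bound follows by summing coefficients.

For the second, the block with fixed $i$ has coefficients bounded in $\ell^{16/15}$. By Hausdorff–Young, it is bounded in $L^{16}$ of the circle. The Littlewood–Paley inequality [11] bounds the $L^{16}$ norm of a sum of dyadic blocks by $C$ times the $\ell^2$ sum of their norms. Passing to the $L$ roots of unity costs a constant, because the eighth power has at most nine frequencies in each residue class. This proves Eq. (9).

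It follows that $|A^{(R)}|\le\ln^{3/4}R$ outside a fraction $C\ln^{-4}R$ of the sites. In particular, $e^{\pm A^{(R)}}$ are moderate.

For $k\in\mathcal B_r$, we have $|1-q^{-kl}|\le C\min(1,r2^{-j},r2^i)$ on a cell. Consider the sum of $|\hat A(l)(1-q^{-kl})|^2$. The cells with fixed $i$ contribute at most $Cr2^{-i}$, and those with fixed $j$ contribute at most $Cr2^j$. Therefore

$$\sum_{l\notin\mathcal B_R}|\hat A(l)(1-q^{-kl})|^2\le Cr/R.\tag{10}$$

*Polynomials.* Let $Z=\sum_{k\in\mathcal B_r}Z_k(U)T^k$ with $\|Z\|\le Cr^C$. Conjugation by $e^{A-A^{(R)}}$ multiplies its $k$th term by $e^{G_k}$, where $\|G_k\|_2^2\le Cr/R$ by Eq. (10). By Chebyshev's inequality, $e^{G_k}-1$ is $(CR^{-1/4},CrR^{-1/2})$-small. There are at most $Cr^2$ terms, and $\|Z_k\|\le\|Z\|$. Hence Eq. (8) holds for $Z$ when $R=r^K$ with a large fixed $K$.

*General local $Y$.* Put $r_s=r^{2^s}$ and write

$$Y-Y_r=\sum_{s\ge0}Z_s,\qquad Z_s=Y_{r_{s+1}}-Y_{r_s}\simeq_{r_s}0.$$

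The series converges in norm, since the exceptional fraction eventually falls below $1/L$. The polynomial case and moderateness give $e^AZ_se^{-A}\simeq_{r_s}0$. Both error parameters are summable in $s$, so $e^A(Y-Y_r)e^{-A}\simeq_r0$. Applying the polynomial case to $Y_r$ now proves Eq. (8).

*Locality.* For large $R$, let $Z_\pm$ be the Taylor polynomials of $e^{\pm A^{(R)}}$ of degree $d=\lceil\ln R/\ln\ln R\rceil$. Equation (9) gives $\|Z_\pm\|\le CR^C$. Wherever $|A^{(R)}|\le\ln^{3/4}R$, the Taylor error is at most

$$2(e\ln^{3/4}R/d)^d\le R^{-1/5}.$$

Thus $e^AYe^{-A}\simeq_RZ_+Y_RZ_-$, and the right side has modes in $\mathcal B_{R^2}$.

Under the last hypothesis of the lemma, $\|A-A^{(R)}\|_2^2\le C/R$. Then $e^A\simeq_Re^{A^{(R)}}\simeq_RZ_+$. ∎

### B. A product formula for the occupation of modes

Our factorization uses cyclic quantum dilogarithms, as do the Baxter operators of the Hofstadter and relativistic Toda problems [12,13]. We derive the identity we need directly.

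Write $(x;q)_n=\prod_{k<n}(1-xq^k)$. For $0\le k\le n\le N$,

$$\Big\langle m+k\Big|\prod_{j<n}(1-uq^jH+u^2q^{2j})\Big|m\Big\rangle=(-ug)^kq^{k(k-1)/2}\binom nk_q(uq^{m+k};q)_{n-k}(uq^{-m};q)_{n-k},\tag{11}$$

and the other entries vanish. To prove this by induction, multiply on the left by

$$(1-uq^nU)(1-uq^nU^{-1})-ugq^nT.$$

After common factors are removed, the step reduces to

$$\binom nk_q(1-uq^{n+m+k})+q^{n+1-k}\binom n{k-1}_q(1-uq^{m+k-1})=\binom{n+1}k_q(1-uq^{m+n}).$$

The constant term and the coefficient of $u$ are the two $q$-Pascal rules. Let $F_u$ denote the product in Eq. (11) with $n=N$.

Suppose that $|x^L|\asymp1$ and $|1-x^L|\ge c$. Define

$$\beta_l(x)=-\int_0^x\frac{s^{l-1}\,ds}{1-s^L},\qquad m_x=e^{\beta_L(x)},\qquad\Lambda_x(X)=\sum_{l=1}^{L-1}\frac{\beta_l(x)}{q^l-1}X^l.$$

The path runs radially to $|s|^L=1/2$. It then continues for a length $O(1/L)$, staying $c/L$ away from the $L$th roots of unity. This gives $\beta_l(x)=-x^l/l+O(1/L)$ and $m_x^L=1-x^L$. Hence $\Lambda_x$ is admissible, with

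$$\hat\Lambda_x(l)=-\frac{x^l}{l(q^l-1)}+O\Big(\frac1{L\|l\alpha\|}\Big),\qquad1\le l<L.\tag{12}$$

For $X^L=1$, differentiation in $x$ shows that $1-xX=\exp\sum_{l=1}^L\beta_l(x)X^l$. Consequently,

$$(xX;q)_k=m_x^k\exp[\Lambda_x(q^kX)-\Lambda_x(X)].$$

Insert this into Eq. (11), use $q^N=-1$, and sum over $k$ by the $q$-binomial theorem. With $y=ug/m_u^2$, the result is

$$F_u=m_u^Lm_y^N\;e^{\Lambda_u(-U^{-1})-\Lambda_u(U)}\;e^{\Lambda_y(-T)-\Lambda_y(T)}\;e^{\Lambda_u(-U)-\Lambda_u(U^{-1})}.\tag{13}$$

We use two kinds of parameter, and in both cases $u$ and $y$ meet the conditions imposed on $x$:

- $u=\omega=e^{i\pi\alpha}$, for which $u^L=-1$ and $y^L=-g^L/4$.
- $u=e^{s/L}$ with $|s|=1/2$, for which $y^L=g^L/[4\sinh^2(s/2)]$ is bounded and has modulus above $1.9$.

Put $u_0=e^{1/(2L)}$. Combining the two adjacent diagonal factors gives

$$W:=F_{u_0}F_\omega=w\,e^{A_1}e^{A_2}e^{A_3}e^{A_4}e^{A_5},\qquad|w|\asymp1.\tag{14}$$

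Here $A_1,A_3,A_5$ are admissible functions of $U$, and $A_2,A_4$ are admissible functions of $T$.

**Lemma 2.** *The matrix $\Theta=BW$ is a function of $H$, and $\mathfrak n(\Theta^{\pm1})\le C$.*

*Proof.* Both $B$ and $W$ are functions of $H$. We compare each of them with $\Sigma=F_1F_\omega$.

Since $\omega$ is a primitive $2L$th root of unity, the zeros of the polynomial $F_1F_\omega$ are $2\cos(\pi k/L)$ for $0\le k<L$. Up to a phase, this polynomial is $(z^L-z^{-L})(z-1)/(z+1)$. So $\Sigma$ has eigenvalues

$$\sigma\,\frac{z_j-1}{z_j+1},\qquad|\sigma|=2\sinh\eta.$$

Thus $|\det\Sigma|=e^{O(L)}$. Also $|\det W|=e^{O(L)}$, because the $A_i$ are traceless.

*Comparison of $\Sigma$ and $W$.* Take $u=e^{s/L}$ with $|s|=1/2$. Let $X_i$ and $X_i'$ be the three exponents in Eq. (13) for $u$ and $u_0$. Up to a bounded scalar,

$$F_uF_{u_0}^{-1}=e^{X_1}\big[(e^{X_2}e^{X_3-X_3'}e^{-X_2})\,e^{X_2-X_2'}\big]e^{-X_1}\;e^{X_1-X_1'}.$$

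By Eq. (12), each $X_i-X_i'$ has coefficients $O(1/(L\|l\alpha\|))$. Lemma 1 makes the product local at scale $L$, so its $\mathfrak n$ is bounded by Eq. (7).

For a holomorphic matrix $Y(s)$, the function $(2L)^{-1}\ln\det(1+Y^\dagger Y)$ is subharmonic, and it differs from $\mathfrak n(Y)$ by at most $\frac12\ln2$. The bound therefore extends to $s=0$. Together with the determinants, this gives $\mathfrak n[(\Sigma W^{-1})^{\pm1}]\le C$.

*Comparison of $\Sigma$ and $B$.* Let $\mathcal K$ be the span of the nonreal modes. On $\mathcal K$,

$$B\Sigma=i\sigma\phi(H),\qquad\phi(E)=\sqrt{(2-E)/(2+E)}.$$

By Eq. (4), the circle $|E|=2$ encloses exactly these modes. On this circle, write $z=e^{\delta+i\theta}$ with $\delta>0$. Then $\sinh\delta=|\sin\theta|$ and $|4-E^2|=8\sinh^2\delta$. For $0\le k<L$,

$$\langle m+k|(E-H)^{-1}|m\rangle=\frac{D}{D-g^L}\;g^k\prod_{j=0}^k(E-v_{m+j})^{-1}.$$

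The first factor is bounded. If $L\delta\ge2$, then $|D|\ge2\cosh2-2>2g^L$. If $t=L\delta\le2$, then $D=2\cosh[(1\pm i)t]-2+o(1)$, which stays away from $[\frac12,2]$.

To bound the product, use $E-v_n=z(1-q^n/z)(1-q^{-n}/z)$ and expand the logarithms:

$$\Big|\sum_{j=0}^k\ln(1-q^{\pm(m+j)}/z)\Big|\le\sum_{L\nmid l}\frac{e^{-\delta l}}{2l\|l\alpha\|}+\sum_{n\ge1}\frac{e^{-\delta nL}}n\le C\ln^2(2/\delta).$$

The last step uses $\sum_{l\le M,\,L\nmid l}\|l\alpha\|^{-1}\le CM\ln(2M)$, which follows from (D1). Summing over $k$ gives

$$\|(E-H)^{-1}\|\le\exp[C\ln^2(2/\delta)].$$

Now let $f(E)=\exp[-(4-E^2)^{-1/4}]$. On the circle, $|f|\le e^{-c/\sqrt\delta}$. Cauchy's formula shows that $f(H)$ and $(\phi f)(H)$ have bounded norm on $\mathcal K$.

The determinant of $f(H)|_{\mathcal K}$ has modulus at least $e^{-CL}$, because $\sum_j|4-E_j^2|^{-1/4}=O(L)$. Hence $f(H)^{-1}$, and with it $\phi(H)$, has bounded $\mathfrak n$ on $\mathcal K$.

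The space $\mathcal K$ has codimension two, and Eq. (5) gives $\|B\Sigma\|\le e^{CL}$. Interlacing of singular values yields $\mathfrak n(B\Sigma)\le C$, and the determinant bounds the inverse. Finally, $\Theta=(B\Sigma)(\Sigma W^{-1})^{-1}$. ∎

### C. Non-unitarity at every scale

We take limits in the tracial ultraproduct $\mathcal M$ of the matrix algebras, along a free ultrafilter. Let $\mathcal U$ be the algebra of operators affiliated with $\mathcal M$. We use three standard properties.

1. The algebra $\mathcal U$ is complete in measure [14]. Hence a matrix sequence with tight singular-value distributions defines an element of $\mathcal U$ with the limiting distribution. This covers local sequences and sequences with bounded $\mathfrak n$.
2. The ring $\mathcal U$ is $*$-regular [15]. For projections $P,P'$, we have $P\mathcal U\cap P'\mathcal U=(P\wedge P')\mathcal U$ and $P\mathcal U+P'\mathcal U=(P\vee P')\mathcal U$.
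3. Commuting normal elements of $\mathcal U$ have commuting spectral projections. This is the Fuglede theorem for measurable operators [16].

By Eq. (8), conjugation by $e^{\pm A_i}$ maps a local sequence with limit zero to another such sequence. Thus $\mu_i(Y)=e^{A_i}Ye^{-A_i}$ is a well-defined automorphism of the algebra of limits of local sequences.

For $C\le\lambda\le L/C$, we choose two test modes by (D2). Take an even $a\le2\lambda$ such that $a\alpha$ is within $C/\lambda$ of an odd integer. Then take an odd $b\le3K\lambda$ with $\|b\alpha\|\le C/(K\lambda)$, where the constant $K$ is large enough that $a\|b\alpha\|\le1/2$. By (D1),

$$a,b\asymp\lambda,\qquad\|a\alpha\|,\|b\alpha\|\asymp1/\lambda,\qquad|1-q^{ab}|\ge c.\tag{15}$$

By Lemma 1, $Y_\lambda=WU^aW^{-1}$ and its inverse are local at scale $\lambda$.

**Lemma 3.** *There is a $\delta>0$ such that $\tau(\ln^2|Y_\lambda|)\ge\delta$ whenever $1/\delta\le\lambda\le\delta L$.*

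*Proof.* Otherwise there is a sequence with $\lambda\to\infty$ and $\lambda/L\to0$ along which $Y_\lambda$ has a unitary limit $Y$. We first show that $Y=U^a$, and then rule this out.

*Step 1.* Define $Y^{(R)}$ by truncating all five exponents in $WU^aW^{-1}$. Five applications of Eq. (8) give $Y^{(R)}\simeq_RY_\lambda$. Equation (9) gives $\|Y^{(R)}\|\le e^{C\ln^2R}$. Since $Y$ is unitary and $\ln^2R\cdot\ln^{-4}R\to0$,

$$\lim_L\tau\ln(1+|Y^{(R)}|^2)=\ln2+\epsilon_R,\qquad\epsilon_R\to0\ \text{ as }R\to\infty.$$

Fix $R$. By Eq. (12), the negative powers of $T$ in $A_2^{(R)}$ and $A_4^{(R)}$ have coefficients $O(R\lambda/L)$, so we may drop them. We may also replace $T$ by the shift on an open chain, which changes these exponents by rank at most $R\lambda=o(L)$. Neither operation alters the limit. The matrix $Y^{(R)}$ is now lower triangular with diagonal $U^a$.

By Cholesky factorization, there is a lower triangular $Z$ with positive diagonal $Z_0$ such that

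$$Z^\dagger(1+|Y^{(R)}|^2)Z=1.$$

Each column of $Z$ and the matching column of $Y^{(R)}Z$ have total squared norm one. Their diagonal entries carry the weight $2Z_{nn}^2$. Hence

$$\|Z-Z_0\|_2^2+\|Y^{(R)}Z-U^aZ_0\|_2^2=\tau(1-2Z_0^2)\le-\tau\ln(2Z_0^2).$$

The right side tends to $\epsilon_R$, so $\|(Y^{(R)}-U^a)Z\|_2\le2\sqrt{\epsilon_R}$ in the limit. The singular values of $Z^{-1}$ are at most $2$ outside a fraction $C\ln^{-4}R$. Letting $R\to\infty$ gives $Y=U^a$.

*Step 2.* The maps $\mu_1$ and $\mu_5$ fix $U^a$. Therefore $\mu_3\mu_4(U^a)=\mu_2^{-1}(U^a)$. We have $\mu_4(U^a)=U^aZ(T)$ for some local function $Z(T)$. Moreover,

$$\mu_2^{-1}(U^a)=U^ae^{G_2},\qquad G_2=A_2(T)-A_2(q^{-a}T),$$

$$\mu_3(T^b)=e^{G_3}T^b,\qquad G_3=A_3(U)-A_3(q^{-b}U).$$

It follows that $\mu_3(Z(T))=e^{G_2}$. Applying $\mu_3$ to $[T^b,Z(T)]=0$ shows that $e^{G_3}$ commutes with $e^{G_2}$. By property 3, ${\rm Re}\,G_3$ and ${\rm Re}\,G_2$ commute in the limit.

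Their commutator is bounded in $\|\cdot\|_2$. This follows from Eqs. (9) and (10) and the identity $\|f(U)f'(T)\|_2=\|f\|_2\|f'\|_2$. Since it tends to zero in measure, it also tends to zero in $\|\cdot\|_1$. In particular, its coefficient of $U^aT^b$ vanishes:

$$(1-q^{-ab})^3\;\widehat{{\rm Re}A_3}(a)\;\widehat{{\rm Re}A_2}(b)\to0.\tag{16}$$

However, Eq. (13) gives

$$A_3=\Lambda_{u_0}(-U)-\Lambda_{u_0}(U^{-1})+\Lambda_\omega(-U^{-1})-\Lambda_\omega(U).$$

Because $a$ is even, Eq. (12) yields $\hat A_3(\pm a)=\pm[a(1+\omega^a)]^{-1}+o(1)$. Using also that $b$ is odd, we obtain

$$|\widehat{{\rm Re}A_3}(a)|=\frac{|\tan(\pi a\alpha/2)|}{2a}+o(1),\qquad|\widehat{{\rm Re}A_2}(b)|=\frac1{b|q^b-1|}+o(1).$$

Both are bounded below by Eq. (15), since $a\alpha$ is near an odd integer. This contradicts Eq. (16). ∎

### D. No volume law in the NHAAH1 and NHAAH2

We now prove part (i). In $\mathcal M$, put

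$$P_\wedge=P_+\wedge P_-,\qquad P_\vee=P_+\vee P_-,\qquad Q=P_\vee-P_\wedge.$$

*The meet and join commute with local monomials.* Let $x=U^kT^l$ with $k,l\in\mathcal B_R$, for fixed $R$ and any sequence of scales. By Lemmas 1 and 2,

$$BxB=\Theta^{-1}(WxW^{-1})\Theta$$

defines an element of $\mathcal U$. So do $x_\pm=(x\pm BxB)/2$.

At finite $L$, the matrix $x_+$ preserves each of $\mathcal E_\pm$, and $x_-$ maps each into the other. By property 2, $x=x_++x_-$ preserves the ranges of $P_\wedge$ and $P_\vee$. In a finite von Neumann algebra, a unitary commutes with any projection whose range it preserves. Thus $x$ commutes with $P_\wedge$ and $P_\vee$.

*The projection $Q$ vanishes.* Suppose that $Q\neq0$. The right module $P_\vee\mathcal U/P_\wedge\mathcal U\cong Q\mathcal U$ is the direct sum of the images of $P_+\mathcal U$ and $P_-\mathcal U$. The map that equals $\pm1$ on these summands is left multiplication by some $B_0\in Q\mathcal UQ$.

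On this quotient, $x_+$ commutes with $B_0$ and $x_-$ anticommutes with it. So $BxB$ induces $B_0xB_0$. The operators $\Theta^{\pm1}$ preserve $\mathcal E_\pm$, and hence $\Theta$ induces an invertible $\Theta_0\in Q\mathcal UQ$. Set $W_0=\Theta_0B_0$.

Fix $M$ and take the scales $\lambda_i=L^{1/(i+1)}$ for $i=1,\dots,M$. Let $a_i$ be the corresponding test modes, and put

$$x=U^{a_1+\dots+a_M},\qquad Y=WxW^{-1}=Y_{\lambda_1}\cdots Y_{\lambda_M}.$$

Each $Y_{\lambda_i}$ is affiliated with the von Neumann algebra $\mathcal R_i$ generated by the local monomials at scale $\lambda_i$. Hence $Y$ commutes with $P_\wedge$ and $P_\vee$, and

$$YQ=W_0\,x\,W_0^{-1}.$$

The operator $W_0$ does not depend on $M$. We can therefore choose $t$, independent of $M$, such that the singular values of $W_0$ and of $W_0^{-1}$ are at most $e^{t/2}$ outside trace $\tau(Q)/8$. Since $x$ is unitary, this gives

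$$\tau\big(\mathbf 1_{[-t,t]}(\ln|Y|)\big)\ge\tau(Q)/2.\tag{17}$$

On the other hand, the algebras $\mathcal R_i$ commute and are independent:

- For modes $k,l$ at scales $\lambda_i\gg\lambda_j$, we have $\|kl\alpha\|\le R^2\lambda_j/\lambda_i\to0$.
- Nonzero modes from distinct scales cannot sum to zero, since they have sizes $\asymp\lambda_i$ by (D1). So the trace factorizes.

Thus $\ln|Y|=\sum_i\ln|Y_{\lambda_i}|$ is a sum of independent random variables. By Eq. (7), their third absolute moments are uniformly bounded, and their first two moments pass to the limit. They have mean zero because $|\det Y_{\lambda_i}|=1$. They have variance at least $\delta$ by Lemma 3.

Lyapunov's central limit theorem now shows that the left side of Eq. (17) tends to zero as $M\to\infty$. This is a contradiction, so $Q=0$.

*Conclusion.* We have $P_+=P_-=P_\wedge$ in $\mathcal M$. The position operators $U^{\bar p}$ and $T^{-\bar p}$ are local monomials at scale $L$, so $P_+$ commutes with both.

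In either model, the indicator of an interval is approximated in $\|\cdot\|_2$, uniformly in the interval, by trigonometric polynomials of fixed degree in the position operator. Hence $\|[P_+,\chi_I]\|_2\to0$ for every sequence of intervals. The sequence of rings and the ultrafilter were arbitrary, so these are ordinary limits. Equation (6) proves part (i). ∎

### E. Lower bound for the NHAAH2

Let $\Pi=(1+B)/2$ be the oblique projection onto $\mathcal E_+$, with nonzero singular values $s_i\ge1$. Lemma 2 and Eq. (9), with $R=L$, give

$$L^{-1}\sum_i\ln s_i\le\mathfrak n(B)\le\mathfrak n(\Theta)+\mathfrak n(W^{-1})\le C\sqrt{\ln L}.\tag{18}$$

Let $I$ be any half ring, and label the sites so that $I$ comes last. In Eq. (5), the entries $\psi_n$ on $I$ are polynomials in $E_j$ of degrees $0,\dots,N-1$. The same holds for $\tilde\psi_n$ on $I^c$. Both determinants are therefore Vandermonde determinants, up to powers of $g$. Dividing their product by $\prod_{0\le j<N}D'(E_j)$ gives

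$$|\det\Pi_{I,I^c}|=e^{O(L)}/\rho,\qquad\rho=\prod_{j=0}^{N-1}\prod_{k=1}^N|E_j-E_{-k}|.$$

With $\xi=e^{2\pi i/L}$,

$$|E_j-E_{-k}|=|1-\xi^{j+k}|\,\big[|1-\xi^{k-j}|^2+4\sinh^2(\eta/L)\big]^{1/2}.$$

A residue $d\in(-N,N]$ occurs $|d|$ times as $j+k$, and $N-|d-1|$ times as $k-j$. The last factor is at most $|1-\xi^d|(1+C/d^2)$ for $d\ne0$, and at most $C/L$ for $d=0$. We also have

$$\sum_{d\ne0}\ln|1-\xi^d|=\ln L,\qquad\sum_{d\neq0}\big|\ln|1-\xi^d|\big|=O(L).$$

Consequently,

$$\ln\rho\le N\ln L-(N-1)\ln L+O(L)=O(L).$$

Write the singular value decomposition as $\Pi=\mathcal V\,{\rm diag}(s_i)\,\mathcal V'^\dagger$, where $\mathcal V$ is an isometry onto $\mathcal E_+$. Let $\mathcal V_I$ consist of its rows in $I$. Minors of $\mathcal V'$ have modulus at most one, so Eq. (18) gives

$$|\det\mathcal V_I|\ge|\det\Pi_{I,I^c}|\Big/\prod_is_i\ge e^{-CL\sqrt{\ln L}}.$$

The same bound holds for $I^c$. The eigenvalues $\nu_i$ of $(P_+)_{II}$ therefore satisfy

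$$\prod_i\nu_i(1-\nu_i)=|\det\mathcal V_I|^2\,|\det\mathcal V_{I^c}|^2\ge e^{-CL\sqrt{\ln L}}.$$

The arithmetic–geometric mean inequality gives $\|[P_+,\chi_I]\|_2^2\ge e^{-C\sqrt{\ln L}}$. Replacing $P_+$ by $P$ changes this norm by $O(L^{-1/2})$, and Eq. (6) proves part (ii). ∎

## IV. Conclusion and discussion

We proved that the critical steady state has zero entanglement density in both quasicrystals. For the NHAAH2, the half-ring EE obeys

$$Le^{-C\sqrt{\ln L}}\le S=o(L).$$

The log-law and area-law phases of Ref. [6] are thus separated by a point whose EE is neither extensive nor a smaller power of $L$. Each of the $O(\ln L)$ scales of the quasiperiodic potential adds to the nonorthogonality of amplified and damped modes, until the two subspaces merge. The underlying estimates resemble those behind the logarithmic variance of Sudler products [17].

The theorem takes $t\to\infty$ before $L\to\infty$ on commensurate rings, whereas Ref. [6] evolves to time $1000$ with irrational $\alpha$. It does not describe that finite time window. Nor does it exclude linear growth with the length of intervals much shorter than $L$.

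For the charge-density-wave initial state of Ref. [6] in the NHAAH2, the required overlap is proportional to $\det[\tilde\psi_{2k}(E_j)]$. Up to powers of $g$, this is a Laurent polynomial in $e^{\eta/L}$. Its leading coefficient is the nonzero Vandermonde determinant of the $\xi^{2j}$, $0\le j<N$. The overlap is therefore nonzero for all but finitely many $g$ at each $L$. We have not excluded an accidental zero at exactly $g=1$, nor checked this initial state for the NHAAH1.

Our upper bound gives no rate. Heuristically, the logarithmic singular values of $B$ perform a random walk with $O(\ln L)$ steps, and only those near zero carry entanglement across the half ring. We therefore conjecture that $S\asymp L/\sqrt{\ln L}$. The corresponding effective exponent, $1-1/(2\ln L)$, is about $0.9$ for a few hundred sites, close to the fit of Ref. [7] for a related model. Proving this law, and extending the theorem to bidirectional nonreciprocal hopping, remain open problems.
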